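\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Search}{\textsc{Search}}

\title{\bf A Short Proof that Entropy Maximization\\ and Counting are Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singh and Vishnoi proved that, for a family of $0/1$ vectors, computing max-entropy distributions with given marginals is equivalent to approximate counting. We give a short, self-contained proof of both directions, with the same guarantees on running time and on oracle calls. Each direction comes down to an inequality which says that an oracle's answer points towards a fixed target with a margin. One perceptron-like procedure, analyzed in half a page and run in rational arithmetic, turns either inequality into an algorithm. The proof needs no duality theorem, polarity, Pinsker inequality, stability estimate for entropy, binary search or volume estimate for ellipsoids.
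\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the cost of computing max-entropy distributions. Let $\M\subseteq\{0,1\}^m$ be a large, implicitly given family, such as the spanning trees or the perfect matchings of a graph, and let $\theta$ be a point of its convex hull $P$. Of all distributions on $\M$ with mean $\theta$, the one of largest entropy is a natural statistical model \cite{Jaynes} and a useful tool for rounding \cite{AGMOS}. For interior $\theta$ it gives $M$ a probability proportional to $\prod_i\gamma_i^{M_i}$, and the task is to find the $m$ weights $\gamma_i$. Singh and Vishnoi \cite{SV} showed that an oracle for weighted counting over $\M$ suffices for this task and that, conversely, solving it lets one estimate $|\M|$.

Their proof analyzes three ellipsoid algorithms: one for exact counting oracles, one for approximate oracles, and one for the converse. Extensions to boundary marginals \cite{StV} and to continuous domains \cite{LV} also use the ellipsoid method, and recent work still invokes the original analysis of approximate oracles \cite{LM}. Other methods give part of the theorem. Gradient descent \cite[Remark 2.9]{SV} and a box-constrained Newton method \cite{CKV} solve the forward problem, but their iteration bounds are polynomial, rather than logarithmic, in the radius of the search region. The interior-point methods of \cite{BLNW} need $\M$ to be listed. Gradient methods give versions of the converse for graphical models \cite{BGS,Mon}.

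\subsection{Our Contribution}

We prove the whole equivalence from first principles. The theorems are those of \cite{SV}, and the contribution is the proof. Beyond linear algebra and calculus it uses only Gibbs' inequality. In particular, no convex optimization algorithm is used as a black box.

\subsubsection{Informal Statement of the Results}

\begin{theorem}[From counting to optimization; see Theorem \ref{thm:forward}]
Given an exact or approximate weighted counting oracle and a point $\theta$ at distance at least $\eta$ from the relative boundary of $P$, one can find a product distribution whose mean is within $\eps$ of $\theta$ and whose entropy is at least $1-\eps$ times the optimum. This takes $\poly(m,\log\frac1\eta,\log\frac1\eps)$ oracle calls.
\end{theorem}

\begin{theorem}[From optimization to counting; see Theorem \ref{thm:reverse}]
Given a separation oracle for $P$ and an approximate max-entropy oracle for interior points, one can estimate $|\M|$ within a factor $1\pm\eps$ using $\poly(m,\frac1\eps)$ oracle calls.
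\end{theorem}

\subsection{Technical Overview}

Both algorithms play the same game. There is a hidden target $z$. A procedure announces a point $x$ and receives a vector $g$, which is \emph{good} if $\ip{g}{z-x}>r\|g\|$. We show that a two-line update rule cannot receive many good vectors in a row, and that it stays close to $z$ for as long as it does receive them. Hence it needs no constraint to keep it in a bounded region. It remains to produce good vectors.

In the forward direction the target is the optimal vector of log-weights, and $g$ is the estimated error in the marginals. Either $g$ is small and we stop, or $g$ is good. We stop on the marginals and never estimate the objective. This removes the binary search and the Lipschitz bound of \cite[Section 6.2]{SV}, and also the passage from objective values to marginals through Pinsker's inequality. Exact and approximate oracles are handled by the same argument.

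In the reverse direction the target is a point near the mean of the uniform distribution, and $g$ is the answer of one of the two oracles. The proof in \cite[Section 7]{SV} studies the optimal entropy as a concave function of $\theta$. It proves a stability estimate for this function and applies it at the center of a final, small ellipsoid. We never look at this function and never need to get close to the target. We use only that the dual objective is \emph{affine} in $\theta$, which gives the margin in one line.

Several ingredients are known. The update rule is a form of space dilation \cite{Shor}, and hence a relative of the ellipsoid method. It is closest to the scheme of Rodomanov and Nesterov \cite{RN}, which has the same rank-one update and a similar recurrence for the radius. Comparing the determinant of a sum of rank-one matrices with its norm is familiar from online learning \cite{CCG,HAK}. Our version gives up a logarithmic factor in the number of rounds in exchange for a fixed step size and bounded iterates. Inequality \eqref{eq:smooth} is standard \cite[Theorem 2.1.5]{Nes}, and cuts whose margin grows with the gradient also appear in \cite{OG}. The radius bound in Section \ref{sec:box} is due to \cite{SV}, and direct proofs like the one given here are known; see \cite{BLNW}. Also from \cite{SV} are Lemma \ref{lem:ball}, the idea of moving the target towards an interior point, and the idea of testing interiority at a few nearby points.

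\subsection{Organization}

Section \ref{sec:prelim} has the definitions, the formal statements and the search procedure. Section \ref{sec:box} bounds the optimal weights. Sections \ref{sec:forward} and \ref{sec:reverse} prove the two directions. Two routine verifications are in Appendix \ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The family $\M\subseteq\{0,1\}^m$ is nonempty, and $P$ is its convex hull. Let $V$ be the linear space parallel to the affine hull of $P$, and let $\Pi$ be the orthogonal projection onto $V$. We write $e_1,\dots,e_m$ for the unit vectors, $\|\cdot\|$ for the Euclidean norm, and $\|y\|_Q=(y^\top Qy)^{1/2}$ for a positive definite matrix $Q$. The entropy of a distribution $q$ on $\M$ is $H(q)=\sum_M q_M\ln(1/q_M)$. Numerical inputs are rational, and without loss of generality the parameters $\eps,\eta,\rho$ lie in $(0,1]$.

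\subsection{Oracles and Interiority}

A \emph{counting oracle} takes positive weights $\gamma_1,\dots,\gamma_m$ and an accuracy $\beta$. It returns the $m+1$ sums
\[
\sum_{M\in\M}\prod_j\gamma_j^{M_j}\qquad\text{and}\qquad\sum_{M\in\M}M_i\prod_j\gamma_j^{M_j}\quad(1\le i\le m),
\]
each within a factor $1\pm\beta$. Its running time is polynomial in the input size and in $\log(1/\beta)$ if it is \emph{exact}, or in $1/\beta$ if it is \emph{approximate}. Randomized oracles are covered by a union bound over the calls.

A \emph{separation oracle} takes a point $w$ of the affine hull of $P$. In polynomial time it either confirms that $w\in P$ or returns a vector $a$ with $\ip ay<\ip aw$ for all $y\in P$.

A point $\theta$ is \emph{$\eta$-interior} if $\theta+v\in P$ for all $v\in V$ with $\|v\|\le\eta$. The following lemma is proved in Appendix \ref{sec:ball}.

\begin{lemma}\label{lem:ball}
Suppose $P$ is cut out of its affine hull by inequalities $\ip ax\le b$ with $a\in\mathbb Z^m$ and $\|a\|_\infty\le K$, where $K\ge1$. Then $P$ has a $\frac1{2m^2K}$-interior point. One can always take $K=m!$.
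\end{lemma}

\subsection{The Max-Entropy Program and its Dual}

For $\lambda\in\R^m$ put
\[
Z^\lambda=\sum_{M\in\M}e^{-\ip\lambda M},\qquad
p^\lambda_M=\frac{e^{-\ip\lambda M}}{Z^\lambda},\qquad
\theta^\lambda=\sum_{M\in\M}p^\lambda_M\,M,\qquad
f_\theta(\lambda)=\ip\lambda\theta+\ln Z^\lambda .
\]
Thus $p^\lambda$ is the product distribution with weights $e^{-\lambda_i}$, and $f_\theta$ is the dual objective. It is affine in $\theta$, and $f_\theta(0)=\ln|\M|\le m$. If $q$ is a distribution on $\M$ with mean $\theta$, then $f_\theta(\lambda)=\sum_M q_M\ln(1/p^\lambda_M)$. So Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
f_\theta(\lambda)\ge H(q)\ge0,\qquad\text{and $f_\theta(\lambda)=H(q)$ exactly when $q=p^\lambda$.}
\end{equation}
The gradient of $f_\theta$ is $\theta-\theta^\lambda$. Its Hessian is the covariance matrix of $p^\lambda$, which is positive semidefinite with trace at most $m$.

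A \emph{max-entropy oracle} \cite[Definition 2.10]{SV} takes $\eta$, an $\eta$-interior point $\theta$, a threshold $\zeta>0$ and an accuracy $\kappa>0$. It either asserts that $\inf f_\theta\ge\zeta-\kappa$ or returns a $\lambda$ with $f_\theta(\lambda)\le\zeta+\kappa$. Its running time is polynomial in the input size, $1/\eta$ and $1/\kappa$.

\subsection{Formal Statement of the Results}

\begin{theorem}\label{thm:forward}
Given a counting oracle, $\eta$, $\eps$ and an $\eta$-interior point $\theta$, one can compute a $\lambda$ with $\|\lambda\|\le3m/\eta$ such that
\[
\|\theta^\lambda-\theta\|\le\eps,\qquad f_\theta(\lambda)\le\inf f_\theta+\eps,\qquad H(p^\lambda)\ge(1-\eps)H(p^\star),
\]
where $p^\star$ is the max-entropy distribution with mean $\theta$. The number of oracle calls is $O(m^2\log^2\frac{2m}{\eta\eps})$. The running time is polynomial in the input size, $1/\eta$ and $\log(1/\eps)$ for an exact oracle, and in the input size, $1/\eta$ and $1/\eps$ for an approximate one.
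\end{theorem}

This contains Theorems 1.1, 2.6 and 2.8 of \cite{SV}. Unlike the algorithms there, ours does not need equations for the affine hull of $P$.

\begin{theorem}\label{thm:reverse}
Suppose we are given equations for the affine hull of $P$, a separation oracle, a max-entropy oracle, $\eps$, and a number $\rho$ such that $P$ has a $\rho$-interior point. Then one can compute a $\widetilde Z$ with $(1-\eps)|\M|\le\widetilde Z\le(1+\eps)|\M|$. The number of oracle calls is $\poly(m,\log\frac1\rho,\frac1\eps)$, and the running time is polynomial in the input size, $1/\rho$ and $1/\eps$.
\end{theorem}

This contains Theorems 1.2 and 2.11 of \cite{SV}. Indeed, Lemma \ref{lem:ball} with $K=m!$ shows that $\poly(m,1/\eps)$ calls suffice for every $\M$. The running time is polynomial when $K=\poly(m)$. That assumption is also made in the proof in \cite[Section 7.2]{SV}, and it cannot simply be dropped (Remark \ref{rem:thin}).

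\subsection{The Search Procedure}

The procedure $\Search(R,r)$ has rational parameters $0<r\le R$. Let $k$ be the least positive integer with
\begin{equation}\label{eq:k}
\Big(1+\frac1{9k^2}\Big)^{k^4}>\Big(1+\frac{4k^2R^2}{r^2}\Big)^m ,
\end{equation}
and put $T=k^4$ and $N=\lceil3kmR/r\rceil$. The left side of \eqref{eq:k} is at least $e^{k^2/10}$, so $T=O(m^2\log^2\frac{2mR}r)$. Starting from $x=0$ and $Q=I$, the procedure plays $T$ rounds as follows.
\begin{enumerate}
\item Announce $x$ and receive a reply $g\in\mathbb Q^m$. If $g=0$, go to the next round.
\item Let $v$ be the positive multiple of $g$ with $\|v\|_{Q^{-1}}=\frac2{3k}$. Round it to a vector $u\in\frac1N\mathbb Z^m$ with $\|u-v\|_\infty\le\frac1N$.
\item Set $Q\leftarrow Q+uu^\top$, and then $x\leftarrow x+\frac Rk\,Q^{-1}u$.
\end{enumerate}
Whatever the replies, $Q$ and $x$ have polynomial bit length and each round takes polynomial time (Appendix \ref{sec:bits}). A reply $g$ to $x$ is \emph{good for $z$} if $\ip g{z-x}>r\|g\|$. Note that a good reply is nonzero.

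\begin{lemma}\label{lem:search}
Let $\|z\|\le R$. As long as all replies are good for $z$, we have $\|z-x\|\le2R$. Moreover, the $T$ replies cannot all be good for $z$.
\end{lemma}

\begin{proof}
Always $Q\succeq I$, so $\|y\|_{Q^{-1}}\le\|y\|\le\|y\|_Q$ for all $y$. In Step 2 we have $\|u-v\|\le\frac r{3kR}\le\frac1{3k}$, and hence
\begin{equation}\label{eq:u}
\frac1{3k}\le\|u\|_{Q^{-1}}\le\frac1k .
\end{equation}

We show by induction that $\|z-x\|_Q^2\le(1+t/T)R^2$ after $t$ good replies. This implies the first claim. Consider the next good reply, and put $d=z-x$ and $s=\ip ud$. We know that $\|d\|\le\|d\|_Q\le2R$, so $s\le2R/k$ by \eqref{eq:u} and Cauchy--Schwarz. Since the reply is good and $\|v\|\ge\frac2{3k}$, we also have $s\ge r\|v\|-2R\|u-v\|\ge0$. Let $Q'$ and $x'$ be the updated values. Expanding the square gives
\[
\|z-x'\|_{Q'}^2=\|d\|_Q^2+s\Big(s-\frac{2R}k\Big)+\frac{R^2}{k^2}\|u\|_{Q'^{-1}}^2\le\|d\|_Q^2+\frac{R^2}{k^4},
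\]
by $0\le s\le 2R/k$, $Q'\succeq Q$ and \eqref{eq:u}. This completes the induction.

Now suppose that all $T$ replies are good. In each round $r\|v\|<\ip vd\le\frac2{3k}\cdot2R$, so $\|u\|\le\|v\|+\frac1{3k}\le\frac{2R}{kr}$. The final matrix $Q=I+\sum uu^\top$ therefore has all its eigenvalues at most $1+4k^2R^2/r^2$. On the other hand, each round multiplies $\det Q$ by $1+\|u\|_{Q^{-1}}^2\ge1+\frac1{9k^2}$. These two bounds contradict \eqref{eq:k}.
\end{proof}

\section{Bounding Box}\label{sec:box}

The next lemma is used in both directions.

\begin{lemma}\label{lem:box}
If $\theta$ is $\eta$-interior, then $f_\theta(\lambda)\ge\eta\|\Pi\lambda\|$ for all $\lambda$.
\end{lemma}

\begin{proof}
Choose $v\in V$ with $\|v\|\le\eta$ and $\ip\lambda v=\eta\|\Pi\lambda\|$. Since $\theta-v\in P$, \eqref{eq:gibbs} gives $0\le f_{\theta-v}(\lambda)=f_\theta(\lambda)-\eta\|\Pi\lambda\|$.
\end{proof}

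\begin{corollary}\label{cor:opt}
If $\theta$ is $\eta$-interior, then $f_\theta$ has a minimizer $\lambda^\star$ with $\|\lambda^\star\|\le m/\eta$. Moreover, $p^\star=p^{\lambda^\star}$ is the unique max-entropy distribution with mean $\theta$.
\end{corollary}

\begin{proof}
We have $f_\theta(\lambda)=\ln\sum_Me^{\ip\lambda{\theta-M}}=f_\theta(\Pi\lambda)$, because $\theta-M\in V$. By Lemma \ref{lem:box}, $f_\theta(\lambda)>m\ge f_\theta(0)$ for all $\lambda\in V$ with $\|\lambda\|>m/\eta$. This gives the minimizer. The gradient vanishes there, so $p^{\lambda^\star}$ has mean $\theta$, and \eqref{eq:gibbs} gives the last claim.
\end{proof}

\section{Optimization via Counting}\label{sec:forward}

We prove Theorem \ref{thm:forward}. Write $f=f_\theta$, and set
\[
R=\frac m\eta,\qquad\delta=\frac\eps{2R},\qquad r=\frac\delta{32m},\qquad\alpha=\frac{r\delta}{4R}\le\frac\delta4 .
\]

\paragraph{Algorithm.} Run $\Search(R,r)$. When it announces a point $\lambda$, do the following.
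\begin{enumerate}
\item Use the counting oracle to find a vector $y$ with $\|y-\theta^\lambda\|\le\alpha$, and put $g=y-\theta$.
\item If $\|g\|\le\delta/2$, output $\lambda$ and stop. Otherwise reply $g$.
\end{enumerate}

\paragraph{Every reply is good for $\lambda^\star$.} By convexity, and by Taylor's theorem with the bound $m$ on the Hessian,
\begin{equation}\label{eq:smooth}
\ip{\theta^\lambda-\theta}{\lambda^\star-\lambda}\ \ge\ f(\lambda)-f(\lambda^\star)\ \ge\ f(\lambda)-f\big(\lambda-\tfrac1m\nabla f(\lambda)\big)\ \ge\ \frac{\|\theta^\lambda-\theta\|^2}{2m}.
\end{equation}
Suppose the earlier replies were good, so that $\|\lambda^\star-\lambda\|\le2R$ by Lemma \ref{lem:search}. If $\|g\|>\delta/2$, then $\|\theta^\lambda-\theta\|\ge\|g\|-\alpha\ge\|g\|/2$. So \eqref{eq:smooth} gives
\[
\ip g{\lambda^\star-\lambda}\ \ge\ \frac{\|g\|^2}{8m}-2R\alpha\ >\ 2r\|g\|-\frac{r\delta}2\ >\ r\|g\| .
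\]
By Lemma \ref{lem:search}, the algorithm must therefore stop within $T=O(m^2\log^2\frac{2m}{\eta\eps})$ rounds. All the points it visits satisfy $\|\lambda^\star-\lambda\|\le2R$, and hence $\|\lambda\|\le3R$.

\paragraph{The output.} At the end $\|\theta^\lambda-\theta\|\le\delta/2+\alpha\le\delta\le\eps$. The first inequality in \eqref{eq:smooth} then gives $f(\lambda)-f(\lambda^\star)\le2R\delta=\eps$. Finally, $\theta^\lambda-\theta\in V$ and $\delta\le\eps\eta$, so \eqref{eq:gibbs} and Lemma \ref{lem:box} give
\[
H(p^\lambda)=f_{\theta^\lambda}(\lambda)\ \ge\ f(\lambda)-\delta\|\Pi\lambda\|\ \ge\ (1-\eps)f(\lambda)\ \ge\ (1-\eps)H(p^\star).
\]

\paragraph{Running time.} Step 1 takes one oracle call. Let $\beta=\alpha/(5m)<1/100$, and choose rational weights with $|\ln\gamma_i+\lambda_i|\le\beta/m$. Since $\|\lambda\|\le3R$, they need $O(R+\log(m/\beta))$ bits each. Using them in place of $e^{-\lambda_i}$ changes each of the oracle's sums by a factor between $e^{-\beta}$ and $e^\beta$. Call the oracle with accuracy $\beta$, and let $y_i$ be the ratio of the $i$-th sum to the total. Then $|y_i-\theta^\lambda_i|\le5\beta=\alpha/m$, as required. Since $1/\beta=\poly(m,1/\eta,1/\eps)$, both time bounds follow. \qed

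\medskip
If rational weights are wanted, one can output the last vector $\gamma$. Its marginals are also within $\alpha$ of $y$, so the bounds on the mean and on the entropy hold for it as well.

\section{Counting via Optimization}\label{sec:reverse}

We prove Theorem \ref{thm:reverse}. Set
\[
R=m,\qquad\kappa=\frac\eps4,\qquad\delta=\frac\kappa m,\qquad r=\frac{\delta\rho}2 .
\]

\paragraph{Algorithm.} Start with $\ell=0$ and run $\Search(R,r)$. When it announces a point $x$, let $\theta$ be the orthogonal projection of $x$ onto the affine hull of $P$, and do the following.
\begin{enumerate}
\item Give the $2m$ points $\theta\pm r\Pi e_i$ to the separation oracle. If it rejects one of them and returns $a$, reply $g=-\Pi a$.
\item Otherwise call the max-entropy oracle at $\theta$ with $\eta=r/m$, threshold $\ell+2\kappa$ and accuracy $\kappa$. If it asserts that $\inf f_\theta\ge\ell+\kappa$, increase $\ell$ by $\kappa$ and repeat this step. If it returns a $\lambda$ with $f_\theta(\lambda)\le\ell+3\kappa$, reply $g=\Pi\lambda$.
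\end{enumerate}
After $T$ rounds, output a rational $\widetilde Z$ between $e^\ell$ and $(1+\eps)e^\ell$.

\paragraph{Running time.} The calls in Step 2 are legitimate. Any $v\in V$ with $\|v\|\le r/m$ can be written as $\sum_iv_i\Pi e_i$ with $\sum_i|v_i|\le r$. So $\theta+v$ is a convex combination of the accepted points, and $\theta$ is $(r/m)$-interior. Since $\inf f_\theta\le f_\theta(0)=\ln|\M|$, we always have $\ell\le\ln|\M|\le m$. Hence there are at most $T+m/\kappa$ calls to the max-entropy oracle and at most $2mT$ calls to the separation oracle, where $T=O(m^2\log^2\frac{2m}{\rho\eps})$. Each call takes time polynomial in the input size, $1/\rho$ and $1/\eps$.

\paragraph{Correctness.} Since $e^{-\eps}\ge1-\eps$, it remains to show that $\ell\ge\ln|\M|-4\kappa$ at the end. Suppose not. Then $\ell<\ln|\M|-4\kappa$ throughout the run. Let $\bar\theta$ be the mean of the uniform distribution on $\M$, let $c$ be a $\rho$-interior point, and put
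\[
z=(1-\delta)\bar\theta+\delta c .
\]
Then $z$ is $2r$-interior and $\|z\|\le R$. We show that every reply is good for $z$, which contradicts Lemma \ref{lem:search}. All replies lie in $V$, so $\ip g{z-x}=\ip g{z-\theta}$.

In Step 1, let $w$ be the rejected point. Then $\ip g{y-w}>0$ for all $y\in P$, and in particular $g\ne0$. Taking $y=z-2rg/\|g\|$ gives $\ip g{z-w}>2r\|g\|$. Since $\|w-\theta\|\le r$, we get $\ip g{z-\theta}>r\|g\|$.

In Step 2, apply \eqref{eq:gibbs} to the uniform distribution and Lemma \ref{lem:box} to $c$:
\[
f_z(\lambda)=(1-\delta)f_{\bar\theta}(\lambda)+\delta f_c(\lambda)\ \ge\ (1-\delta)\ln|\M|+\delta\rho\|\Pi\lambda\|\ \ge\ \ln|\M|-\kappa+2r\|g\| .
\]
Therefore
\[
\ip g{z-\theta}=f_z(\lambda)-f_\theta(\lambda)\ \ge\ (\ln|\M|-4\kappa-\ell)+2r\|g\|\ >\ r\|g\| .
\]
This completes the proof. \qed

\begin{remark}
The matrix $Q$ is needed only for the logarithmic bounds. On a good reply, the plain perceptron step $x\leftarrow x+rg/\|g\|$ decreases $\|z-x\|^2$ by more than $r^2$ \cite{Nov}. So in real arithmetic it satisfies Lemma \ref{lem:search} with $T=\lceil R^2/r^2\rceil$. In particular, when $1/\rho=\poly(m)$ the converse follows from a gradient-type method, although \cite[Section 1.2]{SV} suggests that the ellipsoid method is needed there.
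\end{remark}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\subsection{Bit Lengths in the Search Procedure}\label{sec:bits}

Inequality \eqref{eq:u} holds for every nonzero reply, so $\det Q\le(1+k^{-2})^T\le e^{k^2}$. Since $Q\succeq I$, the entries of $Q$ are at most $e^{k^2}$ in absolute value, and so are those of $u$, because $uu^\top\preceq Q$ after the update. All these entries are multiples of $N^{-2}$. Hence each increment $\frac RkQ^{-1}u$ has bit length polynomial in $m$ and the bit lengths of $R$ and $r$. The same is true of $x$, which is a sum of at most $T$ increments. To compute $u$ it suffices to approximate the square root of the rational number $g^\top Q^{-1}g$, which takes polynomial time.

\subsection{Existence of Interior Points}\label{sec:ball}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Let $n=\dim P\le m$, and let $c$ be the average of $n+1$ affinely independent members of $\M$. Consider one of the inequalities $\ip ax\le b$. If $a\perp V$, it holds on the whole affine hull. Otherwise $\ip a\cdot$ is integral and not constant on the $n+1$ points, so $\ip ac\le b-\frac1{m+1}$. Since $\|a\|\le mK$, the inequality still holds within distance $\frac1{2m^2K}$ of $c$.

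For the last claim, choose $n$ coordinates that parametrize the affine hull. In these coordinates each facet is spanned by $n$ points of $\{0,1\}^n$. So it has a normal vector whose entries are minors of a matrix with entries $0,\pm1$, and these are at most $m!$ in absolute value.
\end{proof}

\begin{remark}\label{rem:thin}
The running time in Theorem \ref{thm:reverse} has to depend on $\rho$. There are full-dimensional simplices of exponentially small width with vertex set $S\subseteq\{0,1\}^n$ \cite{AV}. For $\M=\M'\times S$ with $\M'\subseteq\{0,1\}^n$, the max-entropy oracle may take exponential time on every query. A deterministic polynomial-time algorithm then has only the separation oracle. Answer its queries as if $\M'=\{0,1\}^n$. In the first $n$ coordinates, each query is at $\ell_1$-distance less than $1$ from at most one vertex of even weight. Deleting from $\M'$ all even-weight vertices that are not this close to any query is consistent with every answer, and it nearly halves $|\M|$.
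\end{remark}

\end{document}
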